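# Word Equations with Negated String Containment are PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that word equations remain decidable when extended with the not-contains predicate. More precisely, satisfiability of Boolean combinations of word equations, regular membership constraints, and containment constraints between string terms is PSPACE-complete. There is no restriction on the shape of the equations or on the number of negated containments. Decidability was previously known for a single negated containment combined with chain-free equations and regular constraints. The result extends to replacement of the first occurrence of a variable pattern, to primitivity, and to negated wildcard patterns.

## 1 Introduction

Word equations are the core of string constraint solving. Makanin [16] proved their satisfiability decidable, Schulz [20] added regular constraints, and Plandowski [17] gave a polynomial-space algorithm. With regular constraints, the problem is PSPACE-complete [5, 11, 17]. Several natural extensions are undecidable, including those with a quantifier alternation [6], with replace-all [15], with the scattered subword order [9], and, by a recent result of Gambhir [8], with length equalities.

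One basic operation has remained unclassified. The predicate $\mathrm{Contains}(\mathcal N,\mathcal H)$ says that the *needle* $\mathcal N$ is a factor of the *haystack* $\mathcal H$. Used positively, it is the word equation $\mathcal H=y\mathcal Nz$. Its negation arises whenever a program takes the failing branch of a substring test or looks for a first occurrence. The negation hides a universal quantifier. It cannot be expressed by word equations, because it defines primitivity (Section 7.1) and word equations do not [12].

Earlier work on $\neg\mathrm{Contains}$ concerns fragments. Abdulla et al. [1] and Chen et al. [4] treat variables that range over flat languages. Havlena, Hečko, Holík, and Lengál [10] decide a single negated containment under arbitrary regular constraints, in EXPSPACE. They deduce decidability in the presence of chain-free equations [2], which can be compiled into regular constraints, and leave conjunctions of negated containments as future work. General word equations admit no such compilation. We solve the unrestricted problem.

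**Theorem 1.** *Satisfiability of Boolean combinations of word equations, regular membership constraints, and $\mathrm{Contains}$ constraints is PSPACE-complete. Every satisfiable formula $\varphi$ has a model of length at most $2^{2^{\mathrm{poly}(|\varphi|)}}$.*

The proof builds on Plandowski's method [17], as extended to regular constraints by Diekert, Gutiérrez, and Hagenah [5]. Our tiles correspond to the maximal free intervals of [5], and our anchors and links are a variant of the $\ell$-factorizations of [17]. Theorem 6 extends two classical facts about shortest solutions: the cut lemma of Plandowski and Rytter [18], and the bound on the exponent of periodicity obtained from linear Diophantine systems [13, 16]. From [10] we take the idea of planting a word that behaves like a fresh symbol.

The new difficulty is that the classical ways of shortening or simplifying a solution may create an occurrence of a needle. We give modifications that never do, and a compressed representation that preserves non-containment in both directions.

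## 2 Preliminaries

**Words.** Let $\Sigma$ be a finite alphabet and $\epsilon$ the empty word. We write $u\sqsubseteq w$ if $u$ is a *factor* of $w$, that is, $w=\alpha u\beta$ for some $\alpha,\beta$. This *occurrence* of $u$ is at *position* $|\alpha|$. An integer $q\ge1$ is a *period* of $w$ if any two letters of $w$ at distance $q$ are equal. A nonempty word is *primitive* if it is not a power of a shorter word. The $|p|$ rotations of a primitive word $p$ are primitive and pairwise distinct.

**Formulae.** A *term* is a word over letters and variables. A *formula* is a Boolean combination of atoms $s=t$, $\mathrm{Contains}(s,t)$, and $t\in\mathcal L(\mathcal A)$, where $s,t$ are terms and $\mathcal A$ is a nondeterministic finite automaton. An assignment $\sigma$ of words to variables satisfies $\mathrm{Contains}(s,t)$ if $\sigma(s)\sqsubseteq\sigma(t)$. The alphabet is part of the input.

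### 2.1 Normalization

A *system* consists of

- a set $\mathbb X$ of variables;
- a morphism $\mu$ from $\Sigma^*$ to a monoid $M$ of square Boolean matrices, and a matrix $\mu_x\in M$ for each $x\in\mathbb X$;
- *equations* $x=yz$ and *constraints* $x\not\sqsubseteq y$, with $x,y,z\in\mathbb X$.

A *model* is a map $\sigma\colon\mathbb X\to\Sigma^+$ that satisfies the equations and constraints and has $\mu(\sigma(x))=\mu_x$ for all $x$. The words $\sigma(x)$ are its *values*. A model is *shortest* if it minimizes $\sum_x|\sigma(x)|$.

Throughout, $n\ge2$ bounds $|\Sigma|$, $|\mathbb X|$, the number of equations, and the dimension of the matrices. Thus $|M|\le2^{n^2}$.

**Lemma 2.** *A formula $\varphi$ can be transformed in nondeterministic polynomial time into a system, so that $\varphi$ is satisfiable iff some resulting system has a model. A model of the system yields a model of $\varphi$ that uses only its values and $\epsilon$.*

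*Proof.* Guess truth values of the atoms that make $\varphi$ true. Replace $\mathrm{Contains}(s,t)$ by $t=ysz$ with fresh $y,z$. Replace $s\ne t$ by a guessed one of $s\not\sqsubseteq t$ and $t\not\sqsubseteq s$. Replace each letter $a$ in a term by a variable constrained to $\{a\}$.

Guess the empty variables, erase them, and evaluate the literals in which a term has become empty. Name the prefixes of the remaining terms by fresh variables, using equations $x=yz$. Remove equalities between variables by identifying the variables. Finally, let $\mu(a)$ be the transition matrix of $a$ in the disjoint union of all the automata, and guess matrices $\mu_x$ consistent with the positive and negative membership literals. ∎

### 2.2 Lemmas in the Toolbox

**Lemma 3 (Fine and Wilf [7]).** *A word with periods $q$ and $q'$ and length at least $q+q'$ has period $\gcd(q,q')$.*

**Corollary 4.** *If $|w|>2D$ and every factor of $w$ of length $2D+1$ has a period at most $D$, then so does $w$.*

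*Proof.* We use induction on prefixes. Let $ua$ be a prefix, where $a$ is a letter, $|u|>2D$, and $u$ has a period $q\le D$. The last $2D+1$ letters of $ua$ have a period $q'\le D$, so the last $2D$ letters of $u$ have period $\gcd(q,q')$. Hence the letters $q$ and $q'$ places before $a$ agree. The latter equals $a$, so $ua$ has period $q$. ∎

**Lemma 5 (Pottier [19]).** *Let $A$ be an integer matrix with $s$ rows and $b$ an integer vector. Every componentwise minimal solution $g$ of $Ag=b$ in nonnegative integers satisfies*
$$\textstyle\sum_j g_j\le\bigl(1+\max_i(|b_i|+\sum_j|A_{ij}|)\bigr)^s.$$

This is Pottier's bound for homogeneous systems, applied to the minimal nonzero solution $(g,1)$ of the system with matrix $(A\mid -b)$.

## 3 Overview

Let $K$ be a suitable number exponential in $n$. The proof has three parts.

1. In a shortest model, all exponents are below $K$, and every factor of length at least $K$ occurs across the boundary between $y$ and $z$ in some equation $x=yz$ (Section 4). The main tool replaces part of a model by a shorter word that occurs nowhere else, at a place where no long needle can begin or end.

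2. The regular constraints may force complicated factors of length below $K$, and these are too long to store. We show that they can be chosen so that their letters are computable from short descriptions. This solves systems whose lengths are prescribed in binary (Section 5).

3. At each scale $k\ge K$, the values of a shortest model can be read as paths in a graph of polynomial size. Containment of values is then exactly containment of paths. A *frame* records this graph and the conditions on the paths (Section 6).

The algorithm guesses the frames for $k=K,2K,4K,\dots$. It checks the first by part 2, and each of the others against its predecessor.

## 4 The Structure of Shortest Models

The *cut* of an equation $x=yz$ is the point of $\sigma(x)$ between $\sigma(y)$ and $\sigma(z)$. An occurrence in $\sigma(x)$ *crosses* the cut if it has a letter on each side of it.

**Theorem 6.** *There is a constant $c_0$ such that, for $K=2^{c_0n^4}$, every shortest model has the following properties.*

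1. *No value has a factor $u^K$ with $u\neq\epsilon$.*
2. *Every word of length at least $K$ that is a factor of a value has an occurrence crossing a cut.*

### 4.1 Tiles

A *profile* is a map $\lambda$ from $\mathbb X$ to the positive integers such that $\lambda(x)=\lambda(y)+\lambda(z)$ for every equation $x=yz$. The lengths of the values of a model form a profile.

**Lemma 7.** *For each profile $\lambda$ there are a set $C$ of at most $n$ tiles, with lengths $\lambda(c)$, and a map $\sigma_\lambda\colon\mathbb X\to C^+$ using all tiles, such that:*

1. *For every $\theta\colon C\to\Sigma^+$, the map $\theta\circ\sigma_\lambda$ satisfies the equations. Every solution of the equations with profile $\lambda$ has this form, with $|\theta(c)|=\lambda(c)$.*
2. *In such a solution, every factor of a value is a factor of some $\theta(c)$ or has an occurrence crossing a cut.*
3. *The words $\sigma_\lambda(x)$ and the lengths $\lambda(c)$ can be output using space polynomial in $n+\log\max\lambda$.*

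*Proof.* Consider the *points* $(x,i)$ with $0\le i\le\lambda(x)$. Those with $i\in\{0,\lambda(x)\}$ are *endpoints*, and the others are *inner*. For each equation $x=yz$, join $(y,i)$ to $(x,i)$ and $(z,i)$ to $(x,\lambda(y)+i)$. Mark all points connected to an endpoint. A *segment* is the interval between two consecutive marked points of a variable.

Each equation matches the segments of $y$, followed by those of $z$, with the segments of $x$. Tiles are the classes of the equivalence generated by these matchings, and $\sigma_\lambda(x)$ lists the classes of the segments of $x$. This gives (1). Item (3) needs only reachability tests in graphs whose vertices have polynomially many bits.

Follow a shortest path from a marked inner point to an endpoint. Its last inner point is the cut of some equation $x=yz$. The segments to the right of the inner points on this path are all equivalent, and the last of them is matched with the first segment of $z$. So every tile contains the first segment of a variable, and $|C|\le n$.

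An occurrence that lies in no single segment has a marked point in its interior. Each step of the above path between inner points carries the occurrence along, unless the occurrence crosses the cut of the equation used. If it is carried to the last inner point, it crosses a cut there. This gives (2). ∎

For the rest of the section, fix a shortest model $\sigma=\theta\circ\sigma_\lambda$ and put
$$L=\max_c|\theta(c)|,\qquad r=\lfloor\log_2(4nL^2)\rfloor+1,\qquad E=80n^2r|M|,\qquad R=E^{n+1}.$$
Note that $R$ depends on $L$ only through $\log L$.

### 4.2 Shortening a Tile

**Lemma 8.** *Each $\theta(c)$ is a product of at most $R$ words, each of which has a period at most $R$.*

*Proof.* Let $w=\theta(c)$.

*Step 1: choosing a scale.* There are at most $n$ values. Hence, for some $T\in\{1,E,\dots,E^n\}$, no value has its length in $(T,ET]$. Call a value *short* if its length is at most $T$, and *long* otherwise. Put
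$$m=2n|M|T,\qquad \ell=(2r+1)m,\qquad D=n\ell .$$
Then $13D\le ET\le R$. A *piece* is a word with a period at most $D$. Letters are pieces, and so are factors of pieces. We show that $w$ is a product of at most $13D$ pieces.

*Step 2: safe borders.* A *break* is a word of length $2D+1$ that is not a piece. By Corollary 4, a word containing no break is a product of at most $2D$ pieces. If no break occurs in $w$ with at least $2D$ letters on either side, then $w$ is a product of at most $6D$ pieces. Otherwise, take the leftmost such occurrence.

A *window* is a word of length $3D+1$. The chosen occurrence lies in $D+1$ windows of $w$. These are pairwise distinct as words, since two equal ones would give the break a period at most $D$. At most $n\ell=D$ windows occur in a long value so as to end between $1$ and $\ell$ letters before its end. Hence $w$ has a prefix $\alpha$, ending with one of the $D+1$ windows, such that

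> (∗) no occurrence of the last window of $\alpha$ in a long value ends between $1$ and $\ell$ letters before the end of that value.

We have $|\alpha|\ge4D+1$. Removing the first $2D$ and the last $D+1$ letters of $\alpha$ leaves a word without breaks, so $\alpha$ is a product of at most $5D+1$ pieces. Symmetrically, $w$ has a suffix $\beta$ with the same bounds that satisfies the mirror image of (∗).

Since $10D+2+\ell\le13D$, we are done unless $w=\alpha\gamma\beta$ where $\gamma$ is not a product of at most $\ell$ pieces. Assume this, so that $\ell<|\gamma|\le L$. We construct a shorter model.

*Step 3: many substitutes for $\gamma$.* The *state* of a word $u$ is the pair consisting of $\mu(u)$ and the longest suffix of $u$ that is empty or a prefix of a short value. As in the Aho–Corasick automaton [3], the state of $ua$ depends only on the state of $u$ and the letter $a$. There are at most $|M|(nT+1)\le m$ states. Keep only the states and transitions used while reading $w$. A *substitute* is a nonempty word of length at most $\ell$ that leads, in this automaton, from the state of $\alpha$ to the state of $\alpha\gamma$.

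We claim that there are at least $2^r$ substitutes. Cut *lassos* off $\gamma$ from the left as follows. If the remainder has fewer than $m$ letters, stop. Otherwise it begins with $su$, where $|su|\le m$ and $u\ne\epsilon$ is read along a cycle. If everything after $s$ is a prefix of a power of $u$, stop. Otherwise cut off the lasso $su^ju'a$, where $u'$ is a proper prefix of $u$ and $a$ is a letter such that $u'a$ is not a prefix of $u$.

If we stopped with fewer than $r$ lassos, $\gamma$ would be a product of at most $r(m+1)\le\ell$ pieces. So there are at least $r$ lassos. In each of the first $r$, replace the exponent $j$ by either $0$ or $1$. Replace the rest of $\gamma$ by the label of a shortest path between the same states. The resulting words have length at most $2mr+m=\ell$. They are pairwise distinct: at the first differing choice, one continues with $u$ and the other with $u'a$. This proves the claim.

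*Step 4: a substitute that occurs nowhere else.* Call a substitute $\gamma'$ *bad* if

- it is a factor of a value of $\sigma$; or
- it is a prefix of $\alpha'\gamma'$ for some suffix $\alpha'$ of $\alpha$ with $0<|\alpha'|<|\gamma'|$; or
- it is a suffix of $\gamma'\beta'$ for some prefix $\beta'$ of $\beta$ with $0<|\beta'|<|\gamma'|$.

For each length $i\le\ell$, Lemma 7(2) allows at most $nL+ni$ words of the first kind. A word of the second or third kind is determined by its length together with $|\alpha'|$ or $|\beta'|$. So there are at most $\ell(nL+n\ell+2\ell)\le4nL^2<2^r$ bad substitutes.

Choose a substitute $\gamma'$ that is not bad. Change $\theta(c)$ to $w'=\alpha\gamma'\beta$, and let $\sigma'$ be the resulting assignment. In its values, $\gamma'$ occurs only at the *planted* places, one in each copy of the tile $c$. Indeed, any other occurrence would either avoid these places or overlap one of them with a nonzero shift, and in both cases $\gamma'$ would be bad.

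*Step 5: $\sigma'$ is a model.* The equations hold by Lemma 7(1), and $\mu(w')=\mu(w)$. It remains to show that $\sigma'(x)\sqsubseteq\sigma'(y)$ implies $\sigma(x)\sqsubseteq\sigma(y)$. Fix an occurrence of $\sigma'(x)$ in $\sigma'(y)$.

Suppose that $\sigma(x)$ is short. Then $\sigma'(x)=\sigma(x)$, since $|w|>T$. If the occurrence meets no planted place, it is already present in $\sigma(y)$. Otherwise it lies within a copy of $w'$, because $|\alpha|,|\beta|\ge T$. Some prefix of $w'$ then has a state whose second component ends with $\sigma(x)$. Some prefix of $w$ has the same state, so $\sigma(x)\sqsubseteq w\sqsubseteq\sigma(y)$.

Suppose that $\sigma(x)$ is long. The words $\sigma(x)$ and $\sigma'(x)$ agree on their last $4D+1$ letters, and $4D+1\ge3D+1+\ell$. If the last letter of the occurrence were the $j$-th letter of a planted place, the last window of $\alpha$ would end $j\le\ell$ letters before the end of $\sigma(x)$. This contradicts (∗). Symmetrically, the first letter of the occurrence is in no planted place.

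Thus each planted place of $\sigma'(y)$ is disjoint from the occurrence or contained in it. By Step 4, those contained in it coincide with the planted places of $\sigma'(x)$. Putting $\gamma$ back in all these places gives $\sigma(x)\sqsubseteq\sigma(y)$.

So $\sigma'$ is a model shorter than $\sigma$, a contradiction. ∎

### 4.3 Shortening Runs

Let $p$ be a primitive word and $d=|p|$. A *$p$-run* of a word is an inclusion-maximal interval whose content is a factor of a power of $p$. Distinct $p$-runs overlap in fewer than $d$ letters, since $d$ consecutive letters determine the rotation of $p$. Consequently, at most two $p$-runs of length at least $2d$ contain or touch any given cut: among three, the middle one would be covered by the other two.

Deleting a factor of length divisible by $d$ from a run gives the same word wherever in the run the factor is taken. If at least $4d$ letters remain, we can take the factor at distance at least $d$ from both ends of the run. The shortened run is then still maximal, and the other runs of length at least $d$ are unaffected. We call the inverse operation *lengthening*. A run is both a prefix and a suffix of its lengthening.

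**Lemma 9.** *Let $\eta\ge|M|+3$ be an integer, and call a $p$-run* large *if its length is at least $\eta d$. If the large $p$-runs of the values have at most $\eta$ different lengths, then these lengths are at most $(6\eta)^{2n+1}d$.*

*Proof.* Choose $1\le\omega\le|M|$ such that $\mu(p)^\omega$ is idempotent. Let $l_1<\dots<l_N$ be the lengths of the large runs, let $l_0=\eta d-1$, and write
$$l_i-l_{i-1}=f_i+g_i\,d\omega\qquad\text{with }1\le f_i\le d\omega,\quad g_i\ge0 .$$
For an integer vector $0\le v\le g$, put $V_v(l_i)=v_1+\dots+v_i$, and $V_v(l)=0$ for $l<\eta d$. Obtain $\sigma'$ by deleting $d\omega V_v(l)$ consecutive letters from every large run of length $l$. The new lengths are at least $\eta d$ and are still strictly increasing in $i$. Hence $\sigma$ is recovered from $\sigma'$ by lengthening each large run by an amount that is a nondecreasing function of its new length.

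*The matrices are preserved.* Each shortened run still contains $p^\omega$, and it is restored by inserting a power of $p^\omega$ next to that factor.

*The constraints are preserved.* Fix an occurrence of $\sigma'(x)$ in $\sigma'(y)$. The large runs of $\sigma'(x)$ lie in distinct large runs of $\sigma'(y)$, which are at least as long. Lengthen both runs of each such pair by the amount due to the run of $\sigma'(x)$. This turns the occurrence into an occurrence of $\sigma(x)$.

A large run of the haystack that has a letter of the occurrence on each side is also a run of the needle, so it is now fully restored. For any other large run $\rho$, write the haystack as $\alpha\rho\beta$. The occurrence lies within $\alpha\rho$ or within $\rho\beta$, so it survives when $\rho$ is lengthened further. Restoring these runs one at a time gives $\sigma(x)\sqsubseteq\sigma(y)$.

*The equations.* Let $x=yz$ be an equation. For a large run $\rho$ of $\sigma(x)$, let $\rho_y$ and $\rho_z$ be its possibly empty parts on the two sides of the cut. The large runs of $\sigma(y)$ and $\sigma(z)$ are exactly the parts of length at least $\eta d$. So $\sigma'$ satisfies the equation if
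$$V_v(|\rho|)-V_v(|\rho_y|)-V_v(|\rho_z|)=0$$
for every $\rho$. This is automatic unless $\rho$ crosses the cut. We obtain a system $Av=0$ with at most $2n$ rows, $N\le\eta$ columns, and entries in $\{-1,0,1\}$.

A nonzero solution $0\le v\le g$ would give a shorter model. Hence $g$ is a minimal solution of the system with right-hand side $b=Ag$. Every length $l$ involved satisfies $0\le l-d\omega V_g(l)\le2\eta d\omega$. Since $|\rho|=|\rho_y|+|\rho_z|$, the entries of $b$ have absolute value at most $4\eta$. Lemma 5 gives $\sum_i g_i\le(6\eta)^{2n}$, and so
$$l_N\le d\omega\bigl(2\eta+(6\eta)^{2n}\bigr)\le(6\eta)^{2n+1}d.\qquad∎$$

### 4.4 Proof of Theorem 6

We verify the hypothesis of Lemma 9 for $\eta=3R^2$ and any primitive $p$. Large runs that are prefixes or suffixes of values account for at most $2n$ lengths. For any other large run, apply Lemma 7(2) to the run together with its two neighbouring letters. Either a run of the same length contains or touches a cut, which accounts for at most $2n$ lengths, or some $\theta(c)$ has a run $\rho$ of that length.

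In the latter case, $\rho$ shares at least $\eta d/R\ge d+R$ letters with one of the words of the factorization in Lemma 8. That word has a period $q\le R$. By Lemma 3, the shared part has period $\gcd(d,q)$, which equals $d$ because $p$ is primitive. Thus $d$ divides $q$, the whole word is a factor of a power of $p$, and it lies within $\rho$. Being longer than $d$, it lies in no other run. So each $\theta(c)$ has at most $R$ large runs. In total there are at most $4n+nR\le\eta$ lengths.

Put $\chi=(18R^2)^{2n+1}$. By Lemma 9, a factor of a value with period $q$ has length at most $\chi q$. Lemma 8 then gives $L\le\chi R^2$. Therefore
$$\log L=O(n\log R)=O\bigl(n^4+n^2\log\log(4L)\bigr).$$
This implies $\log L=O(n^4)$, and in turn $\log\chi=O(n^4)$. Choose $c_0$ so that $K>\max(L,\chi)$. Item 1 follows from $K>\chi$, and item 2 from $K>L$ and Lemma 7(2). ∎

## 5 Models with Prescribed Lengths

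**Theorem 10.** *Given a system and a profile $\lambda$ written in binary, one can decide in polynomial space whether the system has a model with profile $\lambda$.*

Let $\Lambda=\max\lambda$ and $J=2n^2\Lambda+1$. Split every tile of length at least two into two halves whose lengths differ by at most one. These halves and the tiles of length one form a set $B$ of at most $2n$ *blocks*. In this section we view $\sigma_\lambda$ as a map to $B^+$, so a model is given by a length-respecting map $\theta\colon B\to\Sigma^+$. Two copies of a block $b$ in a value are separated by at least $\lambda(b)-1$ letters. Hence an interval of length $\lambda(b)$ meets at most one copy of $b$.

For $F\subseteq B$, take the longest prefix and the longest suffix of each $\sigma_\lambda(x)$ that belong to $F^*$. Let $\mathcal W_F$ be the set of their images under $\theta$. It has at most $2n$ words and depends only on the restriction of $\theta$ to $F$. The *$F$-signature* of a word $u$ consists of $|u|$, $\mu(u)$, and the following data for each $s\in\mathcal W_F$:

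- whether $s\sqsubseteq u$;
- the leftmost position of $u$ in $s$, if there is one;
- the length of the longest prefix of $u$ that is a suffix of $s$;
- the length of the longest suffix of $u$ that is a prefix of $s$.

Call $\theta$ *simple* if the blocks can be ordered so that, for each block $b$, there is a set $F$ of earlier blocks for which $\theta(b)$ is among the lexicographically first $J$ words with its $F$-signature.

**Lemma 11.** *If there is a model with profile $\lambda$, then there is one given by a simple map.*

*Proof.* Let $\sigma=\theta\circ\sigma_\lambda$ be a model. Start with $F=\emptyset$. While there is a block $b\notin F$ such that fewer than $J$ words have the $F$-signature of $\theta(b)$, add $b$ to $F$. For the final set $F$, call the remaining blocks and their copies *free*.

Let $\theta'$ agree with $\theta$ on $F$. For each free $b$, choose $\theta'(b)$ independently and uniformly among the first $J$ words with the $F$-signature of $\theta(b)$. Every outcome is simple, and $\sigma'=\theta'\circ\sigma_\lambda$ satisfies the equations and the matrix conditions.

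Consider a free block $b$ and an interval of length $\lambda(b)$ in a value that is not a copy of $b$. Fix the images of all other blocks. At most one choice of $\theta'(b)$ then makes this interval spell $\theta'(b)$. This is clear if the interval meets no copy of $b$. Otherwise it meets exactly one, so $\theta'(b)$ must be a prefix of $u\theta'(b)$ or a suffix of $\theta'(b)u$ for a fixed nonempty word $u$, which determines it.

There are fewer than $J$ such pairs of a block and an interval. By the union bound, for some outcome the image of every free block occurs in the values only at the copies of that block.

Fix this outcome and an occurrence of $\sigma'(x)$ in $\sigma'(y)$. We show that $\sigma(x)\sqsubseteq\sigma(y)$. If $x$ has no free copy and the occurrence lies within one free copy in $y$, then $\sigma(x)\in\mathcal W_F$, and the signature gives the claim.

Otherwise, we show that $\sigma(x)$ occurs in $\sigma(y)$ at the same position. The free copies in $x$ coincide, block for block, with the free copies in $y$ that are contained in the occurrence. Consider any other free copy in $y$ that meets the occurrence, say a copy of $b$. It is disjoint from the free copies in $x$, and it protrudes at exactly one end of the occurrence, say the right. The common part is then a prefix of $\theta'(b)$ and a suffix of some $s\in\mathcal W_F$. Since the signatures agree, it is also a prefix of $\theta(b)$. All remaining letters are the same under $\sigma$ and $\sigma'$. Hence $\sigma'$ satisfies the constraints. ∎

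*Proof of Theorem 10.* A simple map is described by the order of the blocks and, for each block, a set $F$, a signature, and a rank at most $J$. This takes polynomially many bits. We show how to decode such a description in polynomial space.

Given read access to $\mathcal W_F$, the signature of $ua$ is computable in polynomial space from the signature of $u$ and the letter $a$. So signatures are the states of a deterministic automaton. The number of words of length $j$ that lead from one state to another, capped at $J$, can be computed by halving $j$ and summing over the middle state. The recursion has depth $O(\log\Lambda)$ and uses polynomial space on each level. These capped counts suffice to output, letter by letter, the word of a given signature and rank, or to find that there is none.

The image of each block is thus computed from the earlier images in polynomial space. We compose these at most $2n$ procedures in the usual way, recomputing a letter whenever it is needed. All intermediate words have length at most $\Lambda$, so the space bounds add up. We can now enumerate all descriptions and check the matrices and constraints by scanning the values. ∎

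## 6 Describing Models by Frames

### 6.1 Anchors and Links

Let $Z$ be a set of words of length $k$, called *anchors*. A *link* is a word of length greater than $k$ that begins with an anchor (its *source*), ends with an anchor (its *target*), and has no other occurrence of an anchor. Links are the edges of a directed graph on $Z$.

Let $\mathrm{hd}(e)$ be the link $e$ without its last $k$ letters, and extend $\mathrm{hd}$ to sequences of links as a morphism. For a nonempty path $\pi$ ending in the anchor $v$, put $\mathrm{val}(\pi)=\mathrm{hd}(\pi)\,v$. Conversely, a word of length greater than $k$ that begins and ends with anchors has a *parse*: the path of links between its consecutive anchor occurrences.

**Lemma 12.** *Let $\pi,\pi'$ be nonempty paths.*

1. *Every factor of $\mathrm{val}(\pi)$ of length at most $k+1$ is a factor of a link of $\pi$, and the parse of $\mathrm{val}(\pi)$ is $\pi$.*
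2. *The word $\mathrm{val}(\pi)$ occurs in $\mathrm{val}(\pi')$ at position $i$ iff $\pi'=\pi_1\pi\pi_2$ with $|\mathrm{hd}(\pi_1)|=i$.*

*Proof.* The links of $\pi$ cover $\mathrm{val}(\pi)$ in order, and consecutive links overlap in exactly $k$ letters. So every interval of length at most $k+1$ lies within one of them, and anchors occur only at their ends. This gives (1). An occurrence of $\mathrm{val}(\pi)$ in $\mathrm{val}(\pi')$ begins and ends with anchor occurrences, and the links between them form its parse. This gives one direction of (2), and the other is immediate. ∎

Fix a shortest model $\sigma$ and $k\ge K$. At *scale* $k$, a variable $x$ is *active* if $|\sigma(x)|>k$. The anchors are the prefixes and suffixes of length $k$ of the active values, so there are at most $2n$ of them. Let $A_k$ be the set of links that are factors of values. Let $\tau_k(x)$ be the parse of $\sigma(x)$ if $x$ is active, and $\epsilon$ otherwise.

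Consider an equation $x=yz$ with $x$ active. Let $\hat y$ be the last $k$ letters of $\sigma(y)$ and $\hat z$ the first $k$ letters of $\sigma(z)$, taking the whole value when the variable is inactive. The word $\hat y\hat z$ has its length in $(k,2k]$, and it begins and ends with anchors. Its parse $\kappa$ satisfies
$$\tau_k(x)=\tau_k(y)\,\kappa\,\tau_k(z).\tag{1}$$
If $x$ is inactive, (1) holds with $\kappa=\epsilon$.

A *small power* is a word $u^j$ with $|u|\le2n$ and $j\le K$. A word is *compact* if it is a product of at most $10n$ small powers. We store compact words with their exponents in binary.

**Lemma 13.** *At every scale $k\ge K$:*

1. *If two anchor occurrences in a value start at most $k$ positions apart, then the path between them is a product of at most $4n$ small powers and uses at most $6n^2$ different links.*
2. *Every link in $A_k$ has length at most $2k$, and $|A_k|\le6n^3$.*

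*Proof.* (1) Let $i$ be the position of the first anchor, and let $j$ be the last position in the given range at which the same anchor occurs. If $j>i$, the factor between positions $i$ and $j+k$ has period $j-i\le k$. By Lemma 3, its least period $q$ divides $j-i$. The factors of length $k$ at positions $i,\dots,i+q-1$ are distinct, since they begin with the rotations of a primitive word. Hence the path from $i$ to $j$ is $u^{(j-i)/q}$ for a cycle $u$ of at most $2n$ links. The exponent is below $K$ by Theorem 6(1).

If the path continues, take one more link and repeat the argument. The anchor just treated does not appear again, so there are at most $2n$ rounds. Each round contributes at most two small powers and $2n+1$ different links.

(2) By Theorem 6(2), each link in $A_k$ has an occurrence crossing the cut of some equation. It then belongs to the path $\kappa$ of that equation. The bounds follow from $|\hat y\hat z|\le2k$ and item 1. ∎

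### 6.2 Frames

A frame keeps the graph and forgets the words that its vertices and edges stand for.

**Definition 14 (Frame).** A *frame* $\Phi$ consists of:

- a set of *active* variables, containing $x$ whenever it contains $y$ or $z$ for an equation $x=yz$;
- a directed multigraph with at most $2n$ vertices and a set $A$ of at most $6n^3$ edges, and a morphism $\nu\colon A^*\to M$;
- for each active $x$, vertices $\mathrm{in}_x$ and $\mathrm{out}_x$, a set $A_x\subseteq A$, and a matrix $\nu_x$;
- for each equation $x=yz$, a compact word $\kappa\in A^*$, which is empty if $x$ is inactive.

For active $x$, let $P_x$ be the set of paths $\pi\in A_x^+$ from $\mathrm{in}_x$ to $\mathrm{out}_x$ with $\nu(\pi)=\nu_x$. For inactive $x$, let $P_x=\{\epsilon\}$. A *solution* of $\Phi$ chooses $\tau(x)\in P_x$ so that $\tau(x)=\tau(y)\kappa\tau(z)$ for each equation, and $\tau(x)\not\sqsubseteq\tau(y)$ for each constraint between active variables.

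A frame takes polynomially many bits. Each scale $k\ge K$ of the shortest model gives a frame $\Phi_k$ with edge set $A_k$, morphism $\nu=\mu\circ\mathrm{hd}$, and the words $\kappa$ from (1). Here $\mathrm{in}_x$ and $\mathrm{out}_x$ are the ends of $\tau_k(x)$, the set $A_x$ consists of its links, and $\nu_x=\nu(\tau_k(x))$. The size bounds hold by Lemma 13.

### 6.3 Doubling the Scale

We mark the components of a second frame $\Phi'$ with primes.

**Definition 15 (Step).** A *step* from $\Phi$ to $\Phi'$ consists of a morphism $h\colon A'^*\to A^*$ and words $t_x\in A^*$ for $x\in\mathbb X$. All $h(e)$ and all $t_x$ must be compact, and the following conditions must hold, where $Q_x=h(P'_x)\,t_x$.

- **(S1)** $Q_x\subseteq P_x$ for every $x$.
- **(S2)** For each equation $x=yz$: if $z$ is active in $\Phi'$, then $h(\kappa')=t_y\kappa$ and $t_x=t_z$; otherwise $h(\kappa')t_x=t_y\kappa t_z$.
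- **(S3)** For each constraint $x\not\sqsubseteq y$ between variables active in $\Phi$:
  - (a) If $x$ or $y$ is inactive in $\Phi'$, then no word of $Q_x$ is a factor of a word of $Q_y$.
  - (b) If both are active in $\Phi'$, then the following holds for all $\pi\in P'_x$ and $\pi'\in P'_y$. Every occurrence of $h(\pi)t_x$ in $h(\pi')t_y$ starts at the first letter of the image of an edge of $\pi'$, and $\pi$ occurs in $\pi'$ starting at that edge.

**Lemma 16.**

1. *If there is a step from $\Phi$ to $\Phi'$ and $\Phi'$ has a solution, then so does $\Phi$.*
2. *Conditions (S1)–(S3) can be checked in polynomial space.*
3. *For every $k\ge K$, there is a step from $\Phi_k$ to $\Phi_{2k}$.*

*Proof.* (1) Given a solution $\tau'$ of $\Phi'$, put $\tau(x)=h(\tau'(x))t_x$. Then (S1) gives the memberships, (S2) the equations, and (S3) the constraints.

(2) A position in a compact word, or in the $h$-image of one, takes polynomially many bits. So (S2) can be checked letter by letter. Membership in $P_x$ or $P'_x$ can be checked in one pass, storing a vertex and a matrix. A violation of (S1) can therefore be guessed edge by edge.

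To find a violation of (S3), guess $\pi'$ edge by edge and choose a position in $h(\pi')t_y$. From there, also guess $\pi$, and compare the two images letter by letter until $h(\pi)t_x$ is exhausted. Then complete $\pi'$ and verify both memberships. In case (b), also verify that the occurrence is misaligned. Either it does not start at the first letter of an edge image, or the two paths, generated in lockstep while they agree, differ before $\pi$ ends. The latter includes $\pi'$ ending first.

All this takes nondeterministic polynomial space, so the claim follows from Savitch's theorem.

(3) Let primes refer to scale $2k$, and let $e\in A_{2k}$. Consider an occurrence of an anchor of scale $k$ that starts within $\mathrm{hd}'(e)$. In any value containing $e$, it is not the last anchor occurrence, so it starts a link of $A_k$. This link has length at most $2k$ and hence lies within $e$. Let $h(e)$ be the sequence of these links. Let $t_x$ be the sequence of links of scale $k$ that lie within the last $\min(2k,|\sigma(x)|)$ letters of $\sigma(x)$.

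By Lemma 13(1), $t_x$ is compact. Since $|\mathrm{hd}'(e)|\le2k$, two applications of the same statement show that $h(e)$ is a product of at most $8n+2$ small powers.

If $x$ is inactive at scale $2k$, then $Q_x=\{\tau_k(x)\}\subseteq P_x$. Otherwise let $\pi\in P'_x$ and $w=\mathrm{val}'(\pi)$. The word $w$ has the same first $2k$ and last $2k$ letters as $\sigma(x)$. Every anchor occurrence of scale $k$ in $w$ starts within $\mathrm{hd}'(e)$ for an edge $e$ of $\pi$, or within the last $2k$ letters. Therefore
$$h(\pi)\,t_x\ \text{ is the parse of }\mathrm{val}'(\pi)\text{ at scale }k.\tag{2}$$

For (S1), this parse leads from $\mathrm{in}_x$ to $\mathrm{out}_x$. Its links occur in $\sigma(x)$, because the edges of $\pi$ do. Its image under $\nu$ is the $\mu$-image of $w$ without its last $k$ letters. This equals $\nu'_x\,\mu(u)$, where $u$ is the first half of $\mathrm{out}'_x$. The matrix does not depend on $\pi$, and taking $\pi=\tau_{2k}(x)$ shows that it is $\nu_x$.

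For (S2), we now have $\tau_k(x)=h(\tau_{2k}(x))t_x$ for all $x$. Substitute this into (1) at scale $k$, expand $\tau_{2k}(x)$ by (1) at scale $2k$, and cancel. If $z$ is active at scale $2k$, use also $t_x=t_z$, which holds because $\sigma(x)$ and $\sigma(z)$ end with the same $2k$ letters.

For (S3b), apply (2) and Lemma 12(2) at scale $k$. An occurrence of $h(\pi)t_x$ in $h(\pi')t_y$ corresponds to an occurrence of $\mathrm{val}'(\pi)$ in $\mathrm{val}'(\pi')$ at some position $i$. By Lemma 12(2) at scale $2k$, the path $\pi$ occurs in $\pi'$ starting with the edge $e$ at position $i$. The link of scale $k$ at position $i$ is the first letter of $h(e)$, as required.

For (S3a), we again pass from paths to words by Lemma 12(2). If both variables are inactive at scale $2k$, the condition is just $\sigma(x)\not\sqsubseteq\sigma(y)$. If only $x$ is active, the needle is longer than the haystack. If only $y$ is active, a violation makes $\sigma(x)$ a factor of $\mathrm{val}'(\pi')$ for some $\pi'\in P'_y$. Since $|\sigma(x)|\le2k$, Lemma 12(1) makes it a factor of an edge in $A'_y$, and hence of $\sigma(y)$. This is impossible. ∎

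### 6.4 Realizing the First Frame

**Definition 17 (Realization).** A *realization* of $\Phi$ assigns a word of length $K$ to each vertex, a word with length in $(K,2K]$ to each edge, and a nonempty word $\sigma(x)$ of length at most $K$ to each inactive variable, subject to the following conditions.

- **(R1)** Distinct vertices get distinct words, and so do distinct edges. With the vertex words as anchors, each edge word is a link with the prescribed source and target. We identify vertices and edges with their words.
- **(R2)** $\nu(e)=\mu(\mathrm{hd}(e))$ for every edge $e$, and $\nu_x\,\mu(\mathrm{out}_x)=\mu_x$ for every active $x$.
- **(R3)** The map $\sigma$ satisfies all conditions of the system that involve only inactive variables. For each constraint $x\not\sqsubseteq y$ with $x$ inactive and $y$ active, $\sigma(x)$ is a factor of no edge in $A_y$.
- **(R4)** For each equation $x=yz$ with $x$ active, $\kappa$ is a nonempty path and $\mathrm{val}(\kappa)=\hat y\hat z$. Here $\hat y=\mathrm{out}_y$ if $y$ is active and $\hat y=\sigma(y)$ otherwise. Likewise, $\hat z$ is $\mathrm{in}_z$ or $\sigma(z)$.

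The frame $\Phi_K$ of a shortest model is realized by its own anchors, links, and inactive values.

**Lemma 18.**

1. *If some frame has both a realization and a solution, then the system has a model.*
2. *The existence of a realization is decidable in polynomial space.*

*Proof.* (1) Let $\tau$ be a solution. Extend $\sigma$ by $\sigma(x)=\mathrm{val}(\tau(x))$ for active $x$. Conditions involving only inactive variables hold by (R3), and the other matrices are correct by (R2).

Consider an equation $x=yz$ with $x$ active. Write $\sigma(z)=\hat zu$. Since $\tau(x)=\tau(y)\kappa\tau(z)$ is a path, (R4) gives
$$\sigma(x)=\mathrm{hd}(\tau(y))\,\mathrm{val}(\kappa)\,u=\mathrm{hd}(\tau(y))\,\hat y\,\hat z\,u=\sigma(y)\sigma(z).$$

Consider a constraint $x\not\sqsubseteq y$. If both variables are active, it holds by Lemma 12(2). If only $y$ is active, it holds by Lemma 12(1) and (R3). If only $x$ is active, then $|\sigma(x)|>K\ge|\sigma(y)|$.

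(2) Check directly that the words $\kappa$ in (R4) are nonempty paths. Introduce variables for the vertices, the edges, the words $\mathrm{hd}(e)$, and the inactive variables. An edge $e$ is a link from $v$ to $v'$ iff it has the prefix $v$ and the suffix $v'$, and no vertex is a factor of $e$ with its first and last letters removed. Words of equal length are distinct iff one is not a factor of the other. Since $\kappa$ is compact, $\mathrm{val}(\kappa)$ is defined by polynomially many equations, using repeated squaring.

All auxiliary words have length at most $2K$. Guess all lengths and matrices, and check the conditions that concern only them. What remains is a system of polynomial size with a profile in binary, which Theorem 10 decides. ∎

## 7 Decision Procedure

Algorithm 1 combines the preceding sections.

> **Algorithm 1.** Input: a formula $\varphi$.
>
> 1. Normalize $\varphi$ into a system (Lemma 2) and set $K:=2^{c_0n^4}$.
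> 2. **Guess** a frame $\Phi$. Reject unless it has a realization (Lemma 18).
> 3. **While** $\Phi$ has an active variable:
>    - **Guess** a frame $\Phi'$ and compact words $h(e)$ and $t_x$.
>    - Reject unless they form a step from $\Phi$ to $\Phi'$ (Lemma 16).
>    - Set $\Phi:=\Phi'$.
> 4. Accept.

**Theorem 19 (Soundness).** *If some run of Algorithm 1 accepts, then $\varphi$ is satisfiable.*

*Proof.* The last frame has no active variable, so assigning $\epsilon$ to every variable solves it. By Lemma 16(1), every earlier frame has a solution. The first frame also has a realization, so Lemmas 18(1) and 2 give a model of $\varphi$. ∎

**Theorem 20 (Completeness).** *If $\varphi$ is satisfiable, then some run of Algorithm 1 accepts.*

*Proof.* Choose a normalization that has a model, and take a shortest model. Guess its frames $\Phi_K,\Phi_{2K},\Phi_{4K},\dots$. The first has a realization, and consecutive ones are related by steps by Lemma 16(3). Once the scale reaches the length of the longest value, no variable is active. ∎

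*Proof of Theorem 1.* The algorithm stores two frames and one step at a time, and all its tests use polynomial space. By Savitch's theorem, satisfiability is in PSPACE. Hardness holds already for conjunctions of regular constraints on one variable [14].

A shortest accepting run repeats no frame, so it makes at most $2^{\mathrm{poly}(n)}$ steps. A compact word has length at most $20n^2K$. Passing a solution back through one step therefore turns a length bound $l$ into at most $20n^2K(l+1)$. The realization multiplies lengths by at most $2K$. This gives the doubly exponential bound on a model. ∎

### 7.1 Further String Operations

Let $\mathrm{replace}(t,s,s')$ be $t$ with its leftmost occurrence of $s$ replaced by $s'$, or $t$ itself if there is no occurrence.

**Theorem 21.** *Satisfiability remains PSPACE-complete if formulae may also use the following, with arbitrary terms as arguments and under arbitrary Boolean connectives:*

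- *the function $\mathrm{replace}$;*
- *the prefix, suffix, and lexicographic orders;*
- *the predicate "$t$ is primitive";*
- *wildcard patterns $t\in s_0\Sigma^*s_1\cdots\Sigma^*s_j$ with $j\ge1$.*

*Proof.* It suffices to give existential definitions of polynomial size for the graph of $\mathrm{replace}$, and for each predicate and its negation. The orders and their negations are expressed in the standard way, by guessing a longest common prefix or suffix and the letters next to it.

The formula
$$t=usv\ \wedge\ \Bigl((s=\epsilon\wedge u=\epsilon)\ \vee\ \bigvee_{a\in\Sigma}\bigl(s=wa\wedge\neg\mathrm{Contains}(s,uw)\bigr)\Bigr),$$
with $w$ fresh, says that the leftmost occurrence of $s$ in $t$ is at position $|u|$. In that case $\mathrm{replace}(t,s,s')=us'v$. In the remaining case $\neg\mathrm{Contains}(s,t)$ holds and the result is $t$.

For nonempty $t$, write $tt=awb$ with letters $a,b$. Then $t$ is primitive iff $\neg\mathrm{Contains}(t,w)$.

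Matching a wildcard pattern is a word equation. A match fails exactly in the following cases: $s_0$ is not a prefix of $t$; or $s_j$ is not a suffix of the rest; or the search for successive leftmost occurrences of $s_1,\dots,s_{j-1}$ in the remaining middle part fails at some $s_i$. The last case is expressed by $i-1$ copies of the displayed formula followed by one negated containment. ∎

## 8 Future Work

Negated containment does not increase the complexity of word equations with regular constraints. Our argument uses shortest models, so it does not describe the set of all models. It would be interesting to find such a description, and to decide whether the set is finite.

The lower bound comes from the regular constraints. Without them, the problem lies between NP and PSPACE, and one may ask whether it reduces in polynomial time to plain word equations. Finally, Theorem 21 covers one kind of negated pattern with variables. We do not know whether decidability extends to all star-free expressions whose atoms may be string variables.
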